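\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Orders of commutators and the prime graph of the commutator subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is called an EPPO-group if all its elements have prime power order, and a CPPO-group if all its commutators do. Figueiredo and Shumyatsky found several restrictions on the commutator subgroup of a CPPO-group and left open whether it must be an EPPO-group.

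\noindent We prove that it must, and so obtain a complete characterization of CPPO-groups. This follows from a theorem on arbitrary finite groups: if $p$ and $q$ are distinct primes and $G'$ has an element of order $pq$, then some commutator of $G$ has order divisible by $pq$. The corresponding statement for three primes is false.
\end{abstract}

\maketitle

\section{Introduction}

A finite group is an EPPO-group if the order of each of its elements is a prime power. Higman \cite{higman} described the soluble ones, and Suzuki \cite{suzuki} proved that the nonabelian simple ones are $PSL(2,r)$ for $r=4,7,8,9,17$, $PSL(3,4)$, $Sz(8)$ and $Sz(32)$. The classification was completed in \cite{brandl,tiedt}, and the full list is given in \cite[Theorem 1.7]{cm}.

Figueiredo and Shumyatsky \cite{fs} introduced CPPO-groups, the finite groups in which every commutator $[x,y]=x^{-1}y^{-1}xy$ has prime power order. They proved that a soluble CPPO-group $G$ has Fitting height at most 3 and that $|G'|$ has at most three prime divisors. In \cite{fs2} they lowered the number of primes to two. For an insoluble CPPO-group they showed in \cite{fs} that $G'$ is a perfect extension of a 2-group by a simple EPPO-group. They left open whether the commutator subgroup of a CPPO-group is always an EPPO-group, and considered this unlikely.

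We show that the answer is positive. In fact the primes can be treated two at a time, with no assumption on the group.

\begin{theorem}\label{main1}
Let $G$ be a finite group and let $p,q$ be distinct primes. Then $G'$ has an element of order $pq$ if and only if $G$ has a commutator of order divisible by $pq$.
\end{theorem}

In other words, the prime graph (or Gruenberg--Kegel graph) of $G'$ is determined by the orders of the commutators of $G$. For CPPO-groups this gives the following.

\begin{theorem}\label{main2}
A finite group $G$ is a CPPO-group if and only if $G'$ is an EPPO-group. This happens precisely when one of the following holds.
\begin{enumerate}
\item[(a)] $G'$ has prime power order.
\item[(b)] $G'$ is a Frobenius group whose kernel has prime power order and whose complement is $Q_8$ or is cyclic of prime power order.
\item[(c)] $G'$ is one of the eight nonabelian simple EPPO-groups.
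\item[(d)] $G'/O_2(G')$ is $PSL(2,4)$, $PSL(2,8)$, $Sz(8)$ or $Sz(32)$, and $O_2(G')$ is elementary abelian and a direct sum of natural modules for this group.
\end{enumerate}
\end{theorem}

Theorem \ref{main2} contains the main results of \cite{fs} and \cite{fs2}. Theorem \ref{main1} is sharp in two respects: there need not be a commutator of order exactly $pq$, and two primes cannot be replaced by three (Examples \ref{ex1} and \ref{ex2}). The proof depends on the classification of finite simple groups, but the classification is not needed when $G$ is soluble.

\section{Preliminaries}

All groups are finite, and $p,q$ are distinct primes. An element is $q$-singular if $q$ divides its order. We say that $G$ satisfies $(*)$ if
\[
\text{no commutator of $G$ has order divisible by $pq$.}\tag{$*$}
\]
This condition passes to subgroups and quotients. A group has $q$-rank at least two if it contains $C_q\times C_q$. It has $q$-rank one if its Sylow $q$-subgroups are nontrivial and cyclic or generalized quaternion.

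Standard facts on coprime action and transfer \cite[Ch.~5--7]{gorenstein} are used freely. In particular, a noncyclic abelian group $E$ acting coprimely on a nontrivial group has a nonidentity element with a nontrivial fixed point. If $E$ acts coprimely on an abelian group $V$, then also
\begin{equation}\label{inter}
\bigcap_{1\neq u\in E}[V,u]=1;
\end{equation}
see \cite[Lemma 2.3]{fs}.

\begin{lemma}\label{burn}
Let $Q$ be a Sylow $q$-subgroup of $G$, and suppose that $q$ divides $|G'|$. There are $x\in Q$ and $y\in N_G(Q)$ such that $[x,y]$ has order $q$. If $Q$ is nonabelian, we can take $y\in Q$ and $[x,y]\in Z(Q)$.
\end{lemma}
\begin{proof}
If $Q$ is nonabelian, take $x\in Z_2(Q)\setminus Z(Q)$ with $x^q\in Z(Q)$, and $y\in Q\setminus C_Q(x)$. If $Q$ is abelian, Burnside's transfer theorem gives $y\in N_G(Q)\setminus C_G(Q)$. Then the elements $[x,y]$ with $x\in Q$ form a nontrivial subgroup of $Q$.
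\end{proof}

\begin{lemma}\label{rankone}
Suppose that $G'$ has $q$-rank one, and let $A\leq G'$ have order $q$.
\begin{enumerate}
\item[(i)] Every subgroup of order $q$ in $G'$ is conjugate to $A$, and $A=\langle[x,y]\rangle$ for some $x,y\in N_G(A)$.
\item[(ii)] Either $G=O_{q'}(G)N_G(A)$, or the Sylow $q$-subgroups of $G'$ are cyclic and lie in $G''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a Sylow $q$-subgroup of $G$ containing $A$. Since $A$ is the only subgroup of order $q$ in $Q_0=Q\cap G'$, part (i) follows from Sylow's theorem and Lemma \ref{burn}.

If $G'$ has a normal $q$-complement, then $O_{q'}(G')A$ is normal in $G$. By the Brauer--Suzuki theorem \cite[Ch.~12]{gorenstein} the same holds if $Q_0$ is generalized quaternion. In both cases the Frattini argument gives $G=O_{q'}(G)N_G(A)$. Otherwise $Q_0$ is cyclic and, by Burnside's theorem, $Q_0=[Q_0,t]$ for some $q'$-element $t\in G'$.
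\end{proof}

The next lemma is a general form of a calculation used in \cite[Lemma 3.1]{fs} and in \cite{fs2}. Note that if $V$ is an abelian normal subgroup of $G$ and $U\leq V$, then $\{g\in G:[V,g]\leq U\}$ is a subgroup.

\begin{lemma}\label{key}
Let $G$ satisfy $(*)$ and let $V$ be an abelian normal $p$-subgroup of $G$. If $c=[x,y]$ is $q$-singular, then $[V,x][V,y]\leq[V,c]$.
\end{lemma}
\begin{proof}
For $v\in V$ the commutator $[xv,y]=c[c,v][v,y]$ lies in $cV$. So it is $q$-singular, and hence a $p'$-element. In particular $c$ is a $p'$-element. In the abelian group $V\langle c\rangle/[V,c]$ the image of $cV$ contains only one $p'$-element. Therefore $[v,y]\in[V,c]$. The same argument for $c^{-1}=[y,x]$ gives $[V,x]\leq[V,c]$.
\end{proof}

We need three known results on commutators. The first is due to Guralnick \cite{guralnick} when $H'$ is abelian, which is the only case we use; see \cite{fh} for the general case. The second is the Ore conjecture, proved in \cite{ore}. The third is read off from \cite[Theorem 1 and Table 1]{quasi}, which lists the noncommutators in all quasisimple groups.

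\begin{proposition}\label{known}
\begin{enumerate}
\item[(i)] If $H$ is a $q$-group and $H'$ can be generated by two elements, then every element of $H'$ is a commutator.
\item[(ii)] In a nonabelian simple group all elements are commutators.
\item[(iii)] In a quasisimple group with centre of prime order, every element whose order is a product of two distinct primes is a commutator.
\end{enumerate}
\end{proposition}

\section{Commutator subgroups of rank at least two}

In this section $G$ is an arbitrary group. We show that if $G'$ contains $C_q\times C_q$, then some subgroup of this form consists of commutators. We will need slightly more than that.

\begin{definition}
For $u\in G$ let $\Lambda(u)$ be the subgroup generated by all $x,y\in G$ such that $[x,y]=u$. A subgroup $E\cong C_q\times C_q$ is \emph{good} if some nontrivial $q$-subgroup of $G'$ lies in $\Lambda(u)$ for all $1\neq u\in E$.
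\end{definition}

In particular, all elements of a good subgroup are commutators.

\begin{lemma}\label{crit}
The group $G$ has a good subgroup in each of the following cases.
\begin{enumerate}
\item[(i)] An element $t$ normalizes an abelian $q$-subgroup $A$, and $[A,t]$ is noncyclic.
\item[(ii)] There is a subgroup $L$ with a normal subgroup $A\leq L'$ of order $q$, and some $E\cong C_q\times C_q$ consists of commutators of elements of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every $u\in[A,t]$ has the form $[a,t]$ with $a\in A$. Then $u=[a,tb]$ for all $b\in A$, so $[A,t]\leq A\leq\Lambda(u)$.

(ii) Let $u=[x,y]$ with $x,y\in L$. As $L'$ centralizes $A$, we have $[xb,ya]=[x,a][xb,y]$ for $a,b\in A$, and $[xb,y]\in uA$. If $x$ centralizes $A$, then $[x,ya]=u$ for all $a\in A$. If not, then $[x,a]$ runs over $A$, so for each $b$ there is $a$ with $[xb,ya]=u$. In both cases $A\leq\Lambda(u)$.
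\end{proof}

The $q$-groups that are minimal with a noncyclic commutator subgroup are studied in \cite{bj}. We give a direct proof of what we need. Its last step is a device that also appears in \cite{fh}.

\begin{lemma}\label{cyclic}
If $G$ has no good subgroup, then $H'$ is cyclic for every $q$-subgroup $H$ of $G$.
\end{lemma}
\begin{proof}
Let $H$ be a counterexample of least order. By Lemma \ref{crit}(ii) it is enough to find a noncyclic abelian subgroup consisting of commutators of elements of $H$.

Let $X\neq Y$ be maximal subgroups of $H$. Then $X'$ and $Y'$ are cyclic and normal in $H$, so $D=X'Y'\leq Z(H')$. The centre of $H/D$ contains $(X\cap Y)/D$, which has index $q^2$. Hence $|H':D|\leq q$, and $H'$ is abelian with at most three generators. By Proposition \ref{known}(i) we may assume that $|H':\Phi(H')|=q^3$. Then $D$ has rank two, $|H':D|=q$ and $\Phi(D)=\Phi(H')$. It follows that $X\mapsto X'\Phi(H')/\Phi(H')$ is an injection from the maximal subgroups of $H$ to the $q^2+q+1$ subgroups of order $q$ in $H'/\Phi(H')$. So $|H:\Phi(H)|$ is $q^2$ or $q^3$.

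Suppose that $H=\langle x,y\rangle$ and put $c=[x,y]$. Since $H'/[H',H]$ is cyclic, $D=[H',H]\Phi(H')=[H',H]\Phi(D)$, and so $D=[H',H]$. Taking $q$th powers gives $\Phi(H')=[\Phi(H'),H]$, whence $\Phi(H')=1$. Now $X'$ and $Y'$ have order $q$, so $D$ is central in $H$. Thus $h\mapsto[c,h]$ is a homomorphism from $H$ onto $D$, and $D$ is the required subgroup.

Suppose that $|H:\Phi(H)|=q^3$. The injection above is then a bijection. So $H'/\Phi(H')$ is generated by normal subgroups of order $q$ and is central in $H/\Phi(H')$. Hence $\Phi(H)$ is central modulo $\Phi(H')$. Consequently, if $X=\langle x,y\rangle\Phi(H)$ is maximal, then $c=[x,y]$ generates $X'$. Write $c^y=c^s$, where $s\equiv1\pmod q$. If $q$ is odd or $s\equiv1\pmod4$, the elements
\[
[x,y^k]=c^{1+s+\dots+s^{k-1}},\qquad k\geq1,
\]
exhaust $X'$. Call $x$ suitable for $X$ if such a $y$ exists.

For odd $q$, every $x\in X\setminus\Phi(H)$ is suitable. For $q=2$, the centralizer of $X'/(X')^4$ has index at most 2 in $H$, so it contains some $y\in X\setminus\Phi(H)$. Then the two cosets of $\Phi(H)$ in $X\setminus\langle y\rangle\Phi(H)$ consist of suitable elements, and there are seven maximal subgroups and seven nontrivial cosets. So in either case some $x$ is suitable for two distinct maximal subgroups $X$ and $Y$. Given $a\in X'$ and $b\in Y'$, choose $h$ with $[x,h]=b$ and then $g$ with $[x,g]^h=a$. We obtain $[x,gh]=ba$. Thus $X'Y'$ is the required subgroup.
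\end{proof}

\begin{lemma}\label{rt}
Suppose that $G$ has no good subgroup. If a $q'$-element $t$ normalizes a $q$-subgroup $R$, then $[R,t]$ is cyclic or isomorphic to $Q_8$.
\end{lemma}
\begin{proof}
Take a counterexample with $|R|$ minimal and put $L=R\langle t\rangle$. Then $R=[R,t]=L'$, and $t$ is fixed-point-free on $R/R'$. By Lemma \ref{crit}(i), $R$ is nonabelian. By Lemma \ref{cyclic}, $R'$ is cyclic, so it is centralized by $L'=R$.

Let $R_1/R'=\Omega_1(R/R')$. This is a noncyclic image of $[R_1,t]$. If $R_1<R$, then $[R_1,t]\cong Q_8$ by minimality. So $R/R'$ is an abelian 2-group of rank two with a nontrivial automorphism of odd order, and is therefore homocyclic. Its exponent is at least 4, so every element of $R_1$ is a square modulo $R'$. But $[a,b^2]=[a^2,b]=1$ for $a\in R_1$ and $b\in R$. Thus $R_1$ is abelian, a contradiction. Hence $R/R'$ is elementary abelian and $|R'|=q$.

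Every coset of $R'$ in $R$ contains an element $[r,t]$, and every noncentral coset is a conjugacy class of $R$. So all elements of $R\setminus Z(R)$ are commutators in $L$, and so are the elements of $R'$. If $u\in R\setminus Z(R)$ had order $q$, Lemma \ref{crit}(ii) would apply to $\langle u\rangle R'$. Hence there is no such $u$.

Let $q$ be odd. If $t$ centralizes $R'$, the homomorphism $r\mapsto r^q$ from $R$ to $R'$ is trivial on $[R,t]=R$, contrary to the previous paragraph. Otherwise $t$ is fixed-point-free on $R$, so every element of $R$ has the form $[r,t]$, contrary to Lemma \ref{crit}(ii).

So $q=2$. By Lemma \ref{crit}(i), $[Z(R),t]$ is cyclic, and hence trivial. Thus $Z(R)=R'$, and $R$ is extraspecial with a unique involution. This means that $R\cong Q_8$, a contradiction.
\end{proof}

\begin{proposition}\label{good}
If $G'$ has $q$-rank at least two, then $G$ has a good subgroup.
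\end{proposition}
\begin{proof}
Suppose not. Let $Q$ be a Sylow $q$-subgroup of $G$ and put $Q_0=Q\cap G'$. By Lemma \ref{cyclic}, $Q'$ is cyclic.

\textbf{Case 1.} Let $q$ be odd. Then $C_q\wr C_q$ is not an image of $Q$. By Yoshida's theorem \cite[Theorem 10.1]{isaacsfg}, $Q_0=Q\cap N_G(Q)'=Q'[Q,T]$, where $T$ is a complement to $Q$ in $N_G(Q)$. Put $W=Q/\Phi(Q)$. By Lemma \ref{rt}, $\dim[W,t]\leq1$ for all $t\in T$.

Let $s,t\in T$ act nontrivially on $W$. If $[W,s]\neq[W,t]$ and $C_W(s)\neq C_W(t)$, then $[W,st]$ contains both $[W,s]$ and $[W,t]$, which is impossible. So the elements of $T$ acting nontrivially all have the same commutator line or all have the same fixed hyperplane. As $W=[W,T]\oplus C_W(T)$, we get $\dim[W,T]\leq1$. Hence $T/C_T(Q)$ is cyclic, and $B=[Q,T]=[Q,t]$ for some $t\in T$.

The subgroup $B$ is cyclic and normal in $L=Q\langle t\rangle$. With $C=C_Q(t)$ we have $Q=B\rtimes C$ and $Q_0=Q'B=BC'$. Since $Q_0$ is noncyclic, $B\neq1$ and $C'\neq1$. Choose $x,y\in C$ such that $c=[x,y]\in Z(C)$ has order $q$. Then $c$ centralizes $B$, and
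\[
[x^kb,yt]=c^k[b,yt]\qquad(b\in B).
\]
The element $yt$ acts nontrivially on $B/\Phi(B)$, so $[b,yt]$ runs over $B$. Thus $\langle c\rangle\times\Omega_1(B)$ consists of commutators of $L$, contrary to Lemma \ref{crit}(ii).

\textbf{Case 2.} Let $q=2$. We use the focal subgroup theorem and the Alperin--Goldschmidt fusion theorem \cite[Theorem I.3.5]{ako}. They show that $Q_0$ is generated by the subgroups $[R,N_G(R)]$, where $R\leq Q$ is such that $C_Q(R)\leq R$, $N_Q(R)$ is a Sylow 2-subgroup of $N_G(R)$, and $\Gamma=N_G(R)/RC_G(R)$ satisfies $O_2(\Gamma)=1$.

Such a group $\Gamma$ acts faithfully on $R/\Phi(R)$. By Lemma \ref{rt}, each nontrivial element of odd order in $\Gamma$ has order 3 and a two-dimensional commutator space on $R/\Phi(R)$. On a faithful $\mathbb F_2$-module for $C_3\times C_3$, some element has a commutator space of dimension at least 4. So a Sylow 2-subgroup of $\Gamma$ has index at most 3, and $\Gamma$ embeds in $S_3$.

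If $\Gamma=1$, then $R=Q$ and $[R,N_G(R)]=Q'$. Otherwise let $t\in N_G(R)$ be a 3-element with nontrivial image in $\Gamma$, and put $D_R=[R,t]\cong Q_8$. The possible subgroups $\langle t\rangle$ are conjugate under $R$ modulo $C_G(R)$, and $D_R$ is normal in $R$. So $D_R$ is normal in $N_G(R)=C_G(R)\langle t\rangle N_Q(R)$, and $[R,N_G(R)]\leq Q'D_R$. Thus $Q_0$ is generated by $Q'$ and the subgroups $D_R$, and at least one $D_R$ occurs.

Let $Q'=\langle a\rangle$ and let $z$ be its involution. Then $z$ is the involution of every $D_R$. The subgroup $L=C_G(z)$ contains $Q$ and all the elements $t$ above. By Lemma \ref{crit}(ii),
\begin{equation}\label{nofour}
\text{no four-group consists of commutators of elements of $L$.}
\end{equation}

If $R<Q$, then $\Gamma\cong S_3$ acts faithfully on $D_R\Phi(R)/\Phi(R)$. So $[D_R,N_Q(R)]$ contains an element of order 4, which lies in $D_R\cap Q'$. If $|Q'|=2$, it follows that only $D_Q$ occurs and $Q_0\cong Q_8$, a contradiction. Hence $Q'$ contains an element $i$ of order 4, and $i\in D_R$ whenever $R<Q$.

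Suppose that $D_Q=[Q,t]$ occurs, and put $C=C_Q(t)$. An element of order 3 is self-centralizing in $\Aut(Q_8)\cong S_4$, so $C$ centralizes $D_Q$. From $Q=D_QC$ we get $Q'=\langle z\rangle C'=C'$. So $i$ is a commutator in $C$, by Proposition \ref{known}(i). An element $j\in D_Q$ of order 4 is a commutator in $D_Q\langle t\rangle$, and this subgroup commutes with $C$. Then $\{1,z,ij,ij^{-1}\}$ contradicts \eqref{nofour}.

So every $D_R$ has the form $\langle i,j\rangle$, where $j$ inverts $i$ and is conjugate to $i$ in $L$. The conjugates of $j$ under $Q'$ form the coset $j\langle a^2\rangle$. They do not exhaust the class of $j$ in $Q$, since otherwise $Q=C_Q(j)Q'$ and so $Q=C_Q(j)$. Hence this class is $jQ'$.

Let $J$ be the union of the cosets $jQ'$ arising in this way, so that $Q_0=\langle J\rangle$. All elements of $J$ are conjugate in $L$ and have square $z$. Therefore they invert $Q'$, the set $J$ is closed under inversion, and every product of two of its elements is a commutator in $L$.

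Let $j,k\in J$ lie in distinct cosets of $Q'$ and put $w=jk$. Then $w\notin Q'$, $w$ centralizes $Q'$, and $w^2\in Q'$. If $w^2\in\langle a^2\rangle$, we can change $k$ within its coset so that $w^2=1$. Then $\{1,z,jk,jk^{-1}\}$ contradicts \eqref{nofour}. So $w^2$ generates $Q'$. Since $w^j=w^{-1}$, the group $\langle j,k\rangle Q'$ is generalized quaternion, as is $\langle j\rangle Q'$.

It follows that $J$ contains elements $j,k,l$ from three distinct cosets. Put $w=jk$ and $v=k^{-1}l$. Each of $w^2$, $v^2$, $(wv)^2$ generates $Q'$. However, $[v,w]^2=[v,w^2]=1$, and so $(wv)^2=w^2v^2[v,w]\in\langle a^2\rangle$. This contradiction completes the proof.
\end{proof}

\section{Commutator subgroups of rank one}

We now treat the two alternatives of Lemma \ref{rankone}(ii). Both arguments rest on Frobenius' method of counting commutators by means of characters.

\begin{lemma}\label{glaub}
Let $G$ satisfy $(*)$, and suppose that $G'$ has $q$-rank one. Let $A\leq G'$ have order $q$, and put $N=N_G(A)$ and $K=O_{q'}(G)$. If $G=KN$, then every $p$-element of $N\cap G'$ lies in $N'$.
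\end{lemma}
\begin{proof}
It is enough to show that every linear character $\lambda$ of $N$ of $p$-power order extends to $G$. Write $A=\langle u\rangle$, where $u=[x,y]$ with $x,y\in N$, and put $C=K\cap N=C_K(A)$.

Let $\theta$ be the $A$-invariant irreducible character of $K$ whose Glauberman correspondent is $\lambda_C$ \cite[Theorems 13.1, 13.6 and 13.14]{isaacs}. Then $\lambda_C$ is a constituent of $\theta_C$, and $\theta$ has an extension $\hat\theta$ to $KA$ such that $\hat\theta(um)=\varepsilon\lambda(m)$ for all $m\in C$, where $\varepsilon=\pm1$. The correspondence is canonical, so $\theta$ is invariant under $N$, and hence under $G$.

For $k,l\in K$ the commutator $[xk,yl]$ lies in $uK$. So it is $K$-conjugate to $um$ for some $m\in C$. By $(*)$, $m$ is a $p'$-element, whence
\begin{equation}\label{const}
\hat\theta([xk,yl])=\varepsilon\qquad\text{for all }k,l\in K.
\end{equation}

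Let $\rho$ be a representation affording $\hat\theta$, of degree $d$. Choose matrices $X,Y$ with $\rho(k)^X=\rho(k^x)$ and $\rho(k)^Y=\rho(k^y)$ for all $k\in K$. By Schur's lemma $[X,Y]=\alpha\rho(u)$ for a scalar $\alpha$, and taking determinants shows that $|\alpha|=1$. It follows that $[X\rho(k),Y\rho(l)]=\alpha\rho([xk,yl])$. The Schur orthogonality relations give
\[
\frac1{|K|^2}\sum_{k,l\in K}\tr[X\rho(k),Y\rho(l)]
=\frac1{d|K|}\sum_{k\in K}\tr\big((X\rho(k))^{-1}\big)\tr\big(X\rho(k)\big)=\frac1d .
\]
By \eqref{const} the left side equals $\alpha\varepsilon$, so $d=1$. Thus $\theta$ is a $G$-invariant linear character that agrees with $\lambda$ on $K\cap N$. The map $kn\mapsto\theta(k)\lambda(n)$ is the required extension.
\end{proof}

\begin{lemma}\label{perfect}
Let $G$ be a perfect group satisfying $(*)$, with a nontrivial cyclic Sylow $q$-subgroup $Q$. Let $A=\Omega_1(Q)$ and let $V$ be an abelian normal $p$-subgroup of $G$. Then $[V,G]=[V,A]$.
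\end{lemma}
\begin{proof}
Put $A=\langle u\rangle$, $N=N_G(A)$, $C=C_G(A)$, $m=|Q|$ and $e=|N:C|$. By Burnside's theorem $e>1$ and $C$ has a normal $q$-complement $W$. So $q$ is odd, $e$ divides $q-1$, and $N/W$ is a Frobenius group with cyclic kernel $C/W$ of order $m$ and cyclic complement of order $e$. The set $\mathcal S=C\setminus W$ consists of the elements of $G$ having $u$ as a power. It is a trivial intersection set with normalizer $N$.

Let $M=\{g\in G:[V,g]\leq[V,A]\}$ and $n=|G:M|$. We must show that $n=1$. For $y\in N\setminus C$ the commutator $[u,y]$ generates $A$, so $y\in M$ by Lemma \ref{key}. These elements generate $N$, and so $N\leq M$. Applying Lemma \ref{key} again, we obtain
\begin{equation}\label{inM}
[x,y]\in\mathcal S\quad\Longrightarrow\quad x,y\in M.
\end{equation}

Let $\psi$ be an irreducible character of $N/W$ of degree $e$, and put $\xi=(1_C)^N-\psi$. Then $\xi$ vanishes outside $\mathcal S$ and has norm $e+1$. For $N\leq H\leq G$ the induced generalized character $\xi^H$ has degree 0 and norm $e+1$ \cite[Lemma 7.7]{isaacs}. Set
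\[
\sigma(H)=\sum_{\chi\in\operatorname{Irr}(H)}\frac{\langle\xi^H,\chi\rangle}{\chi(1)}.
\]
By Frobenius' formula, the number of solutions of $[x,y]=h$ in $H$ is $f_H(h)=|H|\sum_\chi\chi(h)/\chi(1)$. So $\langle\xi,(f_H)_N\rangle=|H|\sigma(H)$. By \eqref{inM}, $f_G$ and $f_M$ agree on $\mathcal S$. Since $\xi^M$ has at least one negative coefficient,
\begin{equation}\label{sigma}
n\,\sigma(G)=\sigma(M)\leq e.
\end{equation}

We claim that $\sigma(G)>1/2$. Write $\xi^G=1+\sum_{\chi\neq1}a_\chi\chi$. As $\xi^G(1)=0$ and $G$ is perfect, some $a_\chi$ is positive. Hence $\sum_{a_\chi<0}a_\chi^2\leq e-1$. If $a_\chi<0$, then $\chi_N$ contains $\psi$ at least $|a_\chi|$ times, so $|a_\chi|/\chi(1)\leq1/e$. Call $\chi$ small if $a_\chi=-1$ and $\chi(1)<2e$. For any other $\chi$ with $a_\chi<0$ we have $|a_\chi|/\chi(1)\leq a_\chi^2/(2e)$. Thus, if at most one character is small, then
\[
\sum_{a_\chi<0}\frac{|a_\chi|}{\chi(1)}\leq\frac{e-1}{2e}+\frac1{2e}=\frac12,
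\]
and the claim follows.

If $e<m-1$, then $N/W$ has another irreducible character $\psi'$ of degree $e$. The generalized character $(\psi-\psi')^G$ has norm 2 and degree 0. The restriction of a small character to $N$ contains $\psi$ but not $\psi'$. So a small character must be the unique positive constituent of $(\psi-\psi')^G$.

If $e=m-1$, then $m=q$, $C=A\times W$ and $a_\chi=|W|^{-1}\sum_{w\in W}\chi(uw)$. Let $\chi$ be small. As this average is nonzero, Brauer's second and third main theorems \cite[Ch.~5, 6]{navarro} show that $\chi$ lies in the principal $q$-block and is constant on $uW$. So $\chi(u)=-1$ and $\chi(1)\equiv-1\pmod q$. This forces $\chi(1)=q-1$ and $\chi_N=\psi$. But $\psi$ restricts to the regular character of a cyclic group of even order $q-1$, so $\det\psi\neq1$. This is impossible, since $G$ is perfect. The claim is proved.

By \eqref{sigma}, $n<2e$. If $A^g\leq M$, then $A^g$ is $M$-conjugate to $A$, and so $g\in M$. Thus $A$ fixes just one coset of $M$, and $Q$ acts semiregularly on the others. Hence $n\equiv1\pmod m$. Suppose that $n>1$. Then $m+1\leq n<2e$, and $e$ divides $m-1$. So $e=m-1$, $m=q$ and $n=q+1$. Now $A$ is regular on $q$ cosets, and an element of $N$ generating $N/C$ acts on them as a $(q-1)$-cycle. This is an odd permutation, again contradicting the fact that $G$ is perfect.
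\end{proof}

\section{Groups with no commutator of order divisible by $pq$}

Our aim here is to prove the nontrivial implication in Theorem \ref{main1}. Throughout the section $G$ is a group of least order that satisfies $(*)$ and has an element of order $pq$ in $G'$. Thus $H'$ has no element of order $pq$ whenever $H$ is a proper subgroup or a proper quotient of $G$. The roles of $p$ and $q$ are symmetric.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] Every minimal normal subgroup of $G$ lies in $G'$ and has order divisible by $p$ or $q$.
\item[(ii)] Suppose that $G'$ has $q$-rank one and that $A\leq G'$ has order $q$. If $G=O_{q'}(G)N_G(A)$, then $A$ is normal in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M$ violated (i), then $(G/M)'$ would have an element of order $pq$. In (ii), Lemma \ref{rankone}(i) shows that $A\leq N_G(A)'$ and that some $g\in G'$ of order $p$ centralizes $A$. By Lemma \ref{glaub}, $g\in N_G(A)'$. So $N_G(A)=G$ by minimality.
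\end{proof}

\begin{lemma}\label{central}
Every abelian minimal normal subgroup of $G$ is central.
\end{lemma}
\begin{proof}
Let $V$ be a noncentral one, say a $p$-group, and put $C=C_G(V)$. Let $Q$ be a Sylow $q$-subgroup of $G$. Since $C$ is a proper normal subgroup, $N_G(Q)\nleq C$.

We first show that $C$ contains no $q$-singular commutator of $G$. Suppose that $[x,y]$ is one. By Lemma \ref{key}, $x,y\in C$, so $q$ divides $|C'|$. For $g\notin C$ the commutator subgroup of $C\langle g\rangle$ contains $C'$ and $[V,g]\neq1$, and so has an element of order $pq$. Hence $G=C\langle g\rangle$ and $G'\leq C$. If now $s\in Q$ and $h\in N_G(Q)\setminus C$, then $[s,h]$ is a $q$-element of $C$, and Lemma \ref{key} forces $[s,h]=1$. The elements $h$ generate $N_G(Q)$, so this contradicts Lemma \ref{burn}.

Next we show that $C\cap G'$ is a $q'$-group. Suppose that $R=Q\cap C\cap G'\neq1$, and put $X=N_G(R)$. By the previous paragraph $R\leq Z(X)$. So $C\cap G'$ has a normal $q$-complement $K$, and $G=KX$ by the Frattini argument. Then $R\leq X\cap KX'=(K\cap X)X'$, and therefore $R\leq X'$. Also $X$ contains $V$ and $N_G(Q)$, so $1\neq[V,X]\leq X'$. By minimality $X=G$.

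The group $G'/R$ has no element of order $pq$. Hence its nontrivial $q$-elements are fixed-point-free on $V$, and it does not contain $C_q\times C_q$. If $G'$ has $q$-rank at least two, the good subgroup given by Proposition \ref{good} therefore meets $R$ nontrivially. So $R$ contains a commutator of order $q$. If $G'$ has $q$-rank one, the same follows from Lemma \ref{rankone}(i). This contradiction shows that $C\cap G'$ is a $q'$-group.

Suppose that $G$ has a good subgroup $E$. Let $A_0$ be a nontrivial $q$-subgroup of $G'$ lying in $\Lambda(u)$ for all $1\neq u\in E$. By Lemma \ref{key}, $[V,A_0]\leq[V,u]$ for all these $u$. Then $A_0\leq C$ by \eqref{inter}, which is impossible. So $G'$ has $q$-rank one.

Let $g\in G'$ have order $pq$. As $(G/V)'$ has no such element, $g^q\in V$. So $A=\langle g^p\rangle$ satisfies $1\neq C_V(A)\neq V$, and $A$ is not normal in $G$. By Lemmas \ref{basic}(ii) and \ref{rankone}(ii), the Sylow $q$-subgroups of $G'$ are cyclic and $A\leq G''$. Moreover $V=[V,G']\leq G''$. Thus $g\in G''$, and $G=G'$ by minimality. Lemma \ref{perfect} gives $V=[V,G]=[V,A]$, contrary to $C_V(A)\neq1$.
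\end{proof}

\begin{lemma}\label{simple}
Let $M$ be a nonabelian minimal normal subgroup of $G$. Then $M$ is simple, $pq$ divides $|M|$, and $M$ has no element of order $pq$.
\end{lemma}
\begin{proof}
Suppose that $M$ is a $q'$-group. Let $P\neq1$ be a Sylow $p$-subgroup of $M$ and put $X=N_G(P)<G$. Then $G'=MX'$, so $X'$ contains a Sylow $q$-subgroup of $G'$. By Lemma \ref{burn} applied to $M$, the normal subgroup $P\cap X'$ of $X$ is nontrivial. All nontrivial $q$-elements of $X'$ are fixed-point-free on it. Hence $G'$ has $q$-rank one.

Let $A\leq X'$ have order $q$. The $p$-part of an element of order $pq$ in $G'$ must lie in $M$, so $p$ divides $|C_M(A)|$. Since $MA\leq(MN_G(A))'$, minimality gives $G=MN_G(A)$. By Lemma \ref{basic}(ii), $A$ is normal in $G$. Then $A$ centralizes $M$, and in particular $P\cap X'$, a contradiction.

By symmetry $pq$ divides $|M|$. By Proposition \ref{known}(ii) every element of $M$ is a commutator. So $M$ has no element of order $pq$, and it can have only one simple factor.
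\end{proof}

\begin{lemma}\label{nononab}
The group $G$ has no nonabelian minimal normal subgroup.
\end{lemma}
\begin{proof}
Suppose that $S$ is one, so that Lemma \ref{simple} applies to it. Put $C=C_G(S)$ and $Z=C\cap G'$.

\textbf{Step 1.} After interchanging $p$ and $q$ if necessary, $p$ divides $|G'/S|$ and one of the following holds:
\begin{enumerate}
\item[(1)] $Z=1$ and $p$ divides $|\Out(S)'|$;
\item[(2)] $|Z|=p$, $C=Z(G)$, and the subgroup $G/CS$ of $\Out(S)$ has noncyclic Sylow $p$-subgroups.
\end{enumerate}

If $Z=1$, then $G'/S$ embeds in $\Out(S)'$. Its order is divisible by $p$ or $q$, because $G'$ has an element of order $pq$ and $S$ does not. This gives (1).

Let $Z\neq1$, and let $Z_0\leq Z$ be minimal normal in $G$. Then $Z_0\times S$ has an element of order $pq$. So $Z_0$ is abelian by Proposition \ref{known}(ii), and central by Lemma \ref{central}. Say $|Z_0|=p$. As $(G/Z_0)'$ contains $(Z/Z_0)\times S$, the order of $Z/Z_0$ is prime to $pq$. Hence $Z=Z_0\times O_{p'}(Z)$, and $Z=Z_0$ by Lemma \ref{basic}(i).

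Suppose that $z=[x,y]\neq1$ with $x\in C$ and $y\in G$. Then $z\in Z$. Let $Q$ be a Sylow $q$-subgroup of $S$. For $s\in Q$ and $h\in yS\cap N_G(Q)$ we have $[xs,h]=z[s,h]$, so $[s,h]=1$ by $(*)$. By the Frattini argument $yS\cap N_G(Q)$ is a coset of $N_S(Q)$. So $N_S(Q)$ centralizes $Q$, contrary to Lemma \ref{burn}. Thus $C=Z(G)$.

Now $G/S$ is a central extension of $G/CS$, and its kernel meets $(G/S)'$ in a group of order $p$. So $p$ divides the order of the Schur multiplier of $G/CS$, and (2) follows.

\textbf{Step 2.} There is no subgroup $B\leq S$ of order $q$ such that $G=SN_G(B)$ and $B\leq N_G(B)'$.

Indeed, $N_G(B)'$ would centralize $B$ and cover $G'/S$. So it would have an element of order $pq$, although $N_G(B)<G$. By the Frattini argument and Lemma \ref{burn}, it follows that the Sylow $q$-subgroups of $S$ are not cyclic. By the Brauer--Suzuki theorem $S$ contains $C_q\times C_q$.

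\textbf{Step 3.} The group $S$ is $PSL(2,r)$, $PSL(3,r)$ or $PSU(3,r)$, and $q$ divides $r$ or the order of the centre of the corresponding group $SL$ or $SU$.

By Step 1, $\Out(S)$ is noncyclic. So $S$ is a classical group or has type $E_6$, ${}^2E_6$ or $E_7$, where $A_6$ is regarded as $PSL(2,9)$. Write $S=\mathbf X^F/Z(\mathbf X^F)$, where $\mathbf X$ is a simply connected simple algebraic group and $F$ is the Frobenius map of an $\mathbb F_r$-structure. The group $\Out(S)$ has a normal subgroup of order $|Z(\mathbf X^F)|$ whose quotient is the direct product of a cyclic group and a subgroup of $S_3$ \cite[Theorem 2.5.12]{gls}. Every prime dividing $|Z(\mathbf X^F)|$ divides $r^2-1$. So Step 1 shows that $p\leq3$ or $p$ divides $r^2-1$. In either case $p$ divides $|PSL(2,r)|$.

Suppose that $q$ does not divide $r|Z(\mathbf X^F)|$. By Step 2, $\mathbf X^F$ has a subgroup $E\cong C_q\times C_q$, and its elements are semisimple. Centralizers of semisimple elements of $\mathbf X$ are connected and reductive \cite[Theorems 14.2 and 14.16]{mt}, so $E$ lies in a maximal torus. A root of this torus is trivial on some $1\neq u\in E$. Then $C_{\mathbf X}(u)'$ is a nontrivial $F$-stable semisimple group. Its group of $F$-fixed points contains $SL(2,r^k)$ or $PSL(2,r^k)$ for some $k\geq1$. So the image of $u$ in $S$ commutes with an element of order $p$, a contradiction.

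Thus $q$ divides $r|Z(\mathbf X^F)|$, and both $p$ and $q$ divide $|PSL(2,r)|$. Unless $\mathbf X$ has type $A_1$ or $A_2$, the group $\mathbf X^F$ contains two commuting long root subgroups $SL(2,r)$. Then $S$ has an element of order $pq$. This proves Step 3.

\textbf{Step 4.} Let $S$ be $PSL(3,r)$ or $PSU(3,r)$. Suppose first that $q$ divides $r$, and let $U$ be a Sylow $q$-subgroup of $S$. Then $Z(U)=U'$, and $N_S(U)$ is transitive on the nontrivial elements of $Z(U)$. As $G=SN_G(U)$, any subgroup $B\leq Z(U)$ of order $q$ contradicts Step 2.

Otherwise $q=3=|Z(\mathbf X^F)|$. Let $B$ be generated by the image of $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega$ has order 3 and, in the unitary case, the basis is orthonormal. Then $B$ is inverted by a monomial matrix of $\mathbf X^F$. It is also normalized by diagonal matrices, field automorphisms and the inverse transpose map, and these generate $\Aut(S)$ modulo $S$. Again this contradicts Step 2.

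\textbf{Step 5.} Let $S=PSL(2,r)$. Here $\Out(S)$ is the direct product of a group of order $(2,r-1)$ and the cyclic group of field automorphisms. So (2) holds, $p=2$, $r$ is a power of $q$, and $G/C=PGL(2,r)\langle\phi\rangle$ for a field automorphism $\phi$. Also $G'=Z\times S$.

Let $d\in\mathbb F_r$ be a nonsquare. Since $d/d^\phi$ is a square, there is $\tau\neq1$ in $\mathbb F_r$ with $\tau^2d^\phi=d$. Put
\[
X=\begin{pmatrix}0&-d\\1&1\end{pmatrix},\qquad U=\begin{pmatrix}1&\tau-1\\0&1\end{pmatrix}.
\]
The matrices $XU$ and $\tau X^\phi$ are nonscalar, with trace $\tau$ and determinant $d$. So $XU=(\tau X^\phi)^g$ for some $g\in GL(2,r)$. Let $x,y\in G$ induce $X$ and $\phi g$ on $S$. Then $[x,y]$ induces $U$, which has order $q$. Moreover $G=\langle x,y\rangle CS$, the subgroup $C$ is central and $G/S$ is nonabelian. Hence $[x,y]\in(Z\times S)\setminus S$. So $[x,y]$ has order $2q$, contrary to $(*)$.
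\end{proof}

\begin{proposition}\label{final}
If a group satisfies $(*)$, then its commutator subgroup has no element of order $pq$.
\end{proposition}
\begin{proof}
Otherwise the group $G$ considered above exists. By Lemmas \ref{basic}, \ref{central} and \ref{nononab}, its minimal normal subgroups are central, lie in $G'$, and have order $p$ or $q$. Let $Z$ be one of them, say of order $p$.

Suppose that $Z_1$ is another. As $G'/Z$ has no element of order $pq$, we have $|Z_1|=q$, and $p$ does not divide $|G'/Z|$. Likewise $q$ does not divide $|G'/Z_1|$. So $ZZ_1$ is a central Hall subgroup of $G'$, and $G'=ZZ_1$ by Lemma \ref{basic}(i). Then $G$ is nilpotent, and the product of a commutator of order $p$ and one of order $q$ is a commutator of order $pq$. This contradiction shows that every nontrivial normal subgroup of $G$ contains $Z$.

Put $K=O_{q'}(G)$. We note that
\begin{equation}\label{KZ}
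\text{if $G'$ has $q$-rank at least two, then $K\cap G'=Z$.}
\end{equation}
Indeed, a subgroup $C_q\times C_q$ of $G'$ normalizes a Sylow $p$-subgroup $P$ of $K\cap G'$, and its nontrivial elements are fixed-point-free on $P/Z$. So $P=Z$. Then $K\cap G'=Z\times O_{p'}(K\cap G')=Z$.

Let $L/K$ be a minimal normal subgroup of $G/K$ contained in $G'K/K$. Its order is divisible by $q$. Suppose that it is abelian. Then $L=KA$ for an elementary abelian $q$-subgroup $A\leq G'$, and $G=KN_G(A)$. If $G'$ has $q$-rank one, then $A$ is normal in $G$ by Lemma \ref{basic}(ii). Otherwise $[K,A]\leq Z$ by \eqref{KZ}, so $[K,A]=[K,A,A]=1$, and again $A$ is normal in $G$. This is impossible, as $Z\nleq A$.

So $L/K$ is nonabelian. Each of $L'$ and $G''$ contains $Z$ and has order divisible by $q$. By minimality $G=L=G'$. Thus $G$ is perfect and $G/K$ is simple.

We claim that $K=Z$. By \eqref{KZ} we may assume that $G$ has $q$-rank one. Let $A$ be a subgroup of order $q$. Then $X=KN_G(A)$ is a proper subgroup, so the Sylow $q$-subgroups of $G$ are cyclic by Lemma \ref{rankone}(ii). Since $A\leq X'$, minimality gives $Z\nleq X'$. Hence $K'=1$, and $K$ is an abelian $p$-group. By Lemma \ref{perfect}, $[K,G]=[K,A]$. This normal subgroup meets $C_K(A)\geq Z$ trivially, so it is trivial. Thus $K$ is central. As $G/Z$ has no element of order $pq$, we get $K=Z$.

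Therefore $G$ is quasisimple with centre of order $p$. By Proposition \ref{known}(iii) its elements of order $pq$ are commutators, contrary to $(*)$.
\end{proof}

Since every commutator lies in $G'$, Proposition \ref{final} proves Theorem \ref{main1}.

\section{CPPO-groups and examples}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is immediate from Theorem \ref{main1}. By the classification \cite[Theorem 1.7]{cm}, the EPPO-groups are the groups of prime power order, the Frobenius and 2-Frobenius groups whose order has two prime divisors, the groups in (c) and (d), and $M_{10}$. It remains to discard those missing from our list.

Let $N$ be a characteristic subgroup of $G'$. Every cyclic characteristic subgroup of $G'/N$ is normal in $G/N$, and hence central in $G'/N$. So $G'/N$ is neither a Frobenius group with cyclic kernel nor a generalized quaternion group of order at least 16. Taking $N=F(G')$ excludes the 2-Frobenius groups, and leaves only the Frobenius groups in (b). Finally, $\Out(A_6)$ is abelian, so if $G''\cong A_6$ then $G'$ induces inner automorphisms on $G''$. This excludes $G'\cong M_{10}$.
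\end{proof}

We end with the two examples announced in the introduction. The first shows that the words ``divisible by'' cannot be removed from Theorem \ref{main1}.

\begin{example}\label{ex1}
Let $G=C_7\rtimes SL(2,3)$, where $SL(2,3)$ acts through its quotient of order 3. Then $G'=C_7\times Q_8$ has an element of order 14. If $[x,y]$ had order 14, its image in $SL(2,3)$ would be the central involution. The images of $x$ and $y$ in $A_4$ would then generate a noncyclic abelian group. So $x,y\in C_7\times Q_8$, and $[x,y]\in Q_8$, a contradiction.
\end{example}

The second shows that Theorem \ref{main1} fails for three primes, even for soluble groups. The group $H$ in it was suggested by the groups of order 64 with nontrivial Bogomolov multiplier \cite{chkk}.

\begin{example}\label{ex2}
Let $B=\langle a\rangle\times\langle w\rangle\cong C_8\times C_2$. Let $Q_8=\langle i,j\rangle$, with centre $\langle z\rangle$, act on $B$ by fixing $w$ and by $a^i=a^{-1}$, $a^j=a^3w$. The group $H=B\rtimes Q_8$ has $H'=\langle a^2\rangle\times\langle w\rangle\times\langle z\rangle$.

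The element $w$ is not a commutator in $H$. Indeed, if $[x,y]=w$, then the images of $x$ and $y$ in $Q_8$ commute, so they lie in a cyclic subgroup $\langle t\rangle$ and $w\in[B,t]$. But $[B,t]$ is one of $1$, $\langle a^2\rangle$, $\langle a^2w\rangle$, $\langle a^4w\rangle$.

Let $H$ act on $V_1=\mathbb F_3[T]/(T^4+1)$ as follows: $a$ multiplies by $T$, $w$ acts trivially, and $i,j$ act as the ring automorphisms $T\mapsto T^{-1}$, $T\mapsto T^3$. Let $H$ act on $V_2=\mathbb F_5^2$ through a faithful representation of $Q_8$. Put $G=(V_1\times V_2)\rtimes H$. Then $G'$ contains $V_1\times V_2\times\langle w\rangle$, and so has an element of order 30.

Let $c$ be a commutator of even order in $G$. Its image $h$ in $H'$ lies outside $\langle w\rangle$. Since $a^4$ inverts $V_1$ and $z$ inverts $V_2$, the element $h$ is fixed-point-free on $V_1$ or on $V_2$. So the order of $c$ is prime to 3 or to 5. Thus no commutator of $G$ has order divisible by 30.
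\end{example}

\end{document}
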